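\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem,booktabs}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\FQ}{\mathcal F_Q}
\newcommand{\pout}{p^{\mathrm{out}}}
\DeclareMathOperator{\dist}{dist}

\title{A Short Existence Proof for Equilibria in Schedule-Based Transit Networks with Hard Vehicle Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a crowded transit network, passengers who are on board keep their places, while those on the platform may be left behind.
Harks, J\"ager, Markl, and Schiewe proved that user equilibria under this rule exist whenever departure times are fixed.
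Their proof encodes the capacities as discontinuous costs and extends an existence theorem of Bernstein and Smith to weakly regular costs.
We give a direct proof that combines Brouwer's fixed point theorem with a cut in the time-expanded graph.
It needs no auxiliary network, penalties, or approximation.
The same use of Brouwer's theorem proves the general theorem on weakly regular costs in a few lines, and without its boundedness assumption.
\end{abstract}

\tableofcontents

\section{Introduction}

To predict the loads in a public transport system, a planner has to know how passengers choose their routes when vehicles fill up.
Schedule-based models describe a journey as a path in a \emph{time-expanded transit network} and the population of passengers as a multi-commodity flow.
Under hard capacities, it is in general impossible to send everyone along a cheapest path.
Harks, J\"ager, Markl, and Schiewe~\cite{HJMS,HJMSconf} therefore study \emph{side-constrained user equilibria}, in which every cheaper route would require the passenger to board a vehicle that is filled by others.

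Two features make the existence of such flows delicate.
First, capacity is checked only on boarding, so a deviating passenger may overload a vehicle at a later stop.
Second, a deviating passenger frees the places on the old route and may reuse them on the new one.
Indeed, equilibria can fail to exist if passengers choose their departure times~\cite[Example~11]{HJMS}.
The main existence result of~\cite{HJMS} is that they always exist if departure times are fixed.

\subsection{Our Contribution}

We assign to each strategy a closed set of flows at which its users have no reason to leave it.
By Brouwer's theorem, it suffices to show that at \emph{any given} flow, each commodity has such a strategy (Lemma~\ref{lem:cover}).
This is a shortest path problem for a single passenger.
We obtain new proofs of both existence theorems of~\cite{HJMS}, and neither proof depends on the other.
\begin{enumerate}
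\item Equilibria in the sense of Bernstein and Smith exist for lower-semicontinuous, weakly regular costs (Theorem~\ref{thm:general}). This is \cite[Theorem~10]{HJMS} without the assumption that the costs are bounded.
\item Every schedule-based transit network with fixed departure times has a user equilibrium (Theorem~\ref{thm:transit}). This is \cite[Theorem~13]{HJMS}.
\end{enumerate}
The only external result we use is Brouwer's theorem: a continuous map from a non-empty compact convex subset of $\R^n$ to itself has a fixed point.

\paragraph{Comparison to the Original Proof.}
The only earlier proof of Theorem~\ref{thm:transit} known to us is that of~\cite{HJMS}, which has four stages.
It first translates the problem to an extended graph with large discontinuous boarding penalties (Theorem~3 there) and then normalizes the costs (Lemma~4).
Next, it proves the general theorem by approximating the costs monotonically by continuous ones, choosing a Wardrop equilibrium for each approximation, and bounding the limit costs along a subsequence from both sides (Theorem~10).
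Finally, it verifies weak regularity by splicing paths (Proposition~14, Lemma~16, and the proof of Theorem~13).
Brouwer's theorem enters through the existence of the Wardrop equilibria.
Our proof of Theorem~\ref{thm:transit} has no counterpart to the first two stages.
It replaces the third by one explicit map and the fourth by the fact that a path leaving a set of nodes has an edge leaving that set.

\subsection{Related Work}

Bernstein and Smith~\cite{BS} proved the existence of equilibria for lower-semicontinuous costs under a regularity condition, which was weakened in~\cite{HJMS}.
The inequality that defines our closed sets in Section~\ref{sec:general} comes from these works.
We also take from~\cite{HJMS} the observation that a vehicle can only become overloaded where someone boards it.
Our cut argument exploits the same property of fixed departure times as their splicing argument: the cost of a path does not depend on how it reaches its last node.

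Lemma~\ref{lem:cover} is a covering lemma of Knaster--Kuratowski--Mazurkiewicz type on a product of simplices.
Such lemmas are classical, see Freund~\cite{Freund}, and we claim no novelty for it.
We include a proof, which follows Nash's idea~\cite{Nash} of continuously shifting weight away from unsatisfactory strategies.

Nguyen, Pallottino, and Malucelli~\cite{NPM} introduced a closely related model with first-come-first-served boarding.
Recently, Feng, Sun, Nie, Xie, and Li~\cite{Feng} formulated that model as a nonlinear complementarity problem with additional cost variables, proved existence, and proposed an arc-level refinement.
Their existence result concerns a different equilibrium notion.
The availability of a route in that model does not take into account the places freed by the deviating passenger, and equilibria exist even with departure time choice.

\section{Side-Constrained Equilibria in Transit Networks}

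This section recalls the model of~\cite{HJMS} in its original notation.

\subsection{The Time-Expanded Network}

Finitely many vehicles serve sequences of stations according to a timetable.
They define a finite directed acyclic graph $G=(V,E)$ in which each node $v$ has a time $\theta(v)$.
A station has one \emph{on-platform node} for each time at which some vehicle arrives or departs there, and \emph{waiting edges} join these nodes in chronological order.
Each ride of a vehicle between two consecutive stops is a \emph{driving edge} from its own \emph{departure node} to its own \emph{arrival node}.
A \emph{boarding edge} enters the departure node from the on-platform node of the same station and time, and an \emph{alighting edge} likewise leads from the arrival node to the platform.
Consecutive driving edges of a vehicle are linked by a \emph{dwelling edge}.

For a boarding edge $e$, we write $e^+$ for the driving edge that starts at the head of $e$.
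Every driving edge $e$ has a capacity $\nu_e\ge0$, which is the same for all driving edges of one vehicle.

There is a finite set $I$ of commodities.
Commodity $i$ has a demand $Q_i\ge0$, an origin station~$s_i$, a destination station~$t_i$, an interval $\Theta_i$ of departure times, and a target arrival time~$T_i$.
Its \emph{start nodes} are the on-platform nodes $v$ of $s_i$ with $\theta(v)\in\Theta_i$.
The set $\cP_i^\circ$ consists of all paths from a start node to an on-platform node of $t_i$.
Given weights $\beta_i,\gamma_i^+,\gamma_i^-\ge0$, a $v$-$w$-path $p\in\cP_i^\circ$ costs
\[
\pi_{i,p}\coloneqq\beta_i\,(\theta(w)-\theta(v))+\gamma_i^+\max\{0,\theta(w)-T_i\}+\gamma_i^-\max\{0,T_i-\theta(w)\}.
\]
Elastic demand is represented by an \emph{outside option} $\pout_i$, which has a constant cost $\pi_{i,\pout_i}$ and contains no node or edge.
The \emph{strategies} of $i$ are the elements of $\cP_i\coloneqq\cP_i^\circ\cup\{\pout_i\}$.

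An instance has \emph{fixed departure times} if each $\Theta_i$ consists of a single point.
In this case, the cost formula shows for every $i\in I$ that
\begin{equation}\label{eq:end}
\text{paths in $\cP_i^\circ$ with the same last node have the same cost.}
\end{equation}

\subsection{User Equilibrium}

The \emph{demand-feasible} flows form the non-empty compact convex set
\[
\FQ\coloneqq\Bigl\{(f_{i,p})_{i\in I,\,p\in\cP_i}\Bigm| f\ge0\text{ and }\sum_{p\in\cP_i}f_{i,p}=Q_i\text{ for all }i\in I\Bigr\}.
\]
The load of an edge $e$ is $f_e\coloneqq\sum_{i\in I}\sum_{p\in\cP_i:\,e\in p}f_{i,p}$.
A driving edge $e$ is \emph{overloaded} if $f_e>\nu_e$, and $f\in\FQ$ is \emph{feasible} if it overloads no driving edge.

For $p,q\in\cP_i$ and $0<\varepsilon\le f_{i,p}$, let $f_{i,p\to q}(\varepsilon)$ arise from $f$ by moving $\varepsilon$ units of commodity~$i$ from $p$ to $q$.
Then $q$ is an \emph{available alternative} to $p$ if, for some such $\varepsilon$, every boarding edge $e$ of $q$ satisfies $(f_{i,p\to q}(\varepsilon))_{e^+}\le\nu_{e^+}$.

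\begin{definition}
A \emph{user equilibrium} is a feasible flow $f$ such that, whenever $f_{i,p}>0$, no $q\in\cP_i$ with $\pi_{i,q}<\pi_{i,p}$ is an available alternative to $p$.
\end{definition}

\section{Existence of Equilibria}

We first prove the covering lemma and then apply it twice.
Readers interested only in transit networks may skip Section~\ref{sec:general}.

\subsection{A Covering Lemma}

Here, the $\cP_i$ may be arbitrary non-empty finite sets.

\begin{lemma}\label{lem:cover}
For each $i\in I$, let $(C_{i,p})_{p\in\cP_i}$ be closed subsets of $\FQ$ whose union is $\FQ$.
Then there is $f\in\FQ$ such that $f\in C_{i,p}$ whenever $f_{i,p}>0$.
\end{lemma}

\begin{proof}
Let $d_{i,p}(f)\coloneqq\min\{1,\dist(f,C_{i,p})\}$, where $\dist(f,\emptyset)=\infty$.
This function is continuous and vanishes exactly on $C_{i,p}$.
Remove the fraction $d_{i,p}(f)$ of the flow from each strategy, and spread what was removed evenly over the strategies of its commodity:
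\[
\Phi(f)_{i,p}\coloneqq f_{i,p}-d_{i,p}(f)\,f_{i,p}+\frac1{|\cP_i|}\sum_{q\in\cP_i}d_{i,q}(f)\,f_{i,q}.
\]
This defines a continuous map $\Phi\colon\FQ\to\FQ$, which has a fixed point $f$ by Brouwer's theorem.
For each $i$, the products $d_{i,p}(f)\,f_{i,p}$ with $p\in\cP_i$ then all equal their average.
One of them is zero, since $f$ lies in some $C_{i,p}$.
Hence all of them are zero, which is the claim.
\end{proof}

\subsection{The Generalized Bernstein--Smith Theorem}\label{sec:general}

In this subsection, each $\cP_i$ is a non-empty set of paths in an arbitrary finite graph with edge set~$E$.
A cost structure $c\colon\FQ\to\R_{\ge0}^{I\times E}$ induces the path costs $c_{i,p}\coloneqq\sum_{e\in p}c_{i,e}$.
The \emph{upper hull} of $c_{i,e}$ is
\[
\bar c_{i,e}(f)\coloneqq\lim_{\varepsilon\downarrow0}\,\sup\{c_{i,e}(g)\mid g\in\FQ,\ \lVert g-f\rVert<\varepsilon\}\in[0,\infty].
\]
By construction, it is upper-semicontinuous and satisfies $\bar c_{i,e}\ge c_{i,e}$.

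\begin{definition}[\cite{BS,HJMS}]
A flow $f\in\FQ$ is a \emph{BS-equilibrium} if all $(i,p)$ with $f_{i,p}>0$ satisfy
\begin{equation}\label{eq:BS}
c_{i,p}(f)\le\liminf_{\varepsilon\downarrow0}c_{i,q}(f_{i,p\to q}(\varepsilon))\qquad\text{for all }q\in\cP_i.
\end{equation}
The cost structure is \emph{weakly regular} if, for all $f\in\FQ$ and all $(i,p)$ with $f_{i,p}>0$, condition~\eqref{eq:BS} is implied by
\begin{equation}\label{eq:hull}
c_{i,p}(f)\le\sum_{e\in p\cap q}c_{i,e}(f)+\sum_{e\in q\setminus p}\bar c_{i,e}(f)\qquad\text{for all }q\in\cP_i.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:general}
Every lower-semicontinuous, weakly regular cost structure has a BS-equilibrium.
\end{theorem}

\begin{proof}
Let $C_{i,p}$ be the set of all $f\in\FQ$ that satisfy~\eqref{eq:hull}.
After cancelling the common edges, this condition reads
\[
\sum_{e\in p\setminus q}c_{i,e}(f)-\sum_{e\in q\setminus p}\bar c_{i,e}(f)\le0\qquad\text{for all }q\in\cP_i.
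\]
The left-hand sides are lower-semicontinuous functions with values in $[-\infty,\infty)$, so $C_{i,p}$ is closed.
Given $f$ and $i$, any $p\in\cP_i$ that minimizes $c_{i,p}(f)$ satisfies~\eqref{eq:hull}, because $c_{i,e}\le\bar c_{i,e}$.
Thus, Lemma~\ref{lem:cover} yields a flow for which \eqref{eq:hull} holds whenever $f_{i,p}>0$.
By weak regularity, it is a BS-equilibrium.
\end{proof}

\subsection{Transit Networks with Fixed Departure Times}

\begin{theorem}\label{thm:transit}
Every schedule-based transit network with fixed departure times has a user equilibrium.
\end{theorem}

The idea is to forbid boarding wherever a given flow overloads a vehicle.
The cheapest remaining strategy stays within the part of the graph that is still reachable.
Any cheaper path must leave that part, and it is blocked where it does so.

\begin{proof}
For $i\in I$ and $p\in\cP_i$, let $C_{i,p}$ be the set of all $f\in\FQ$ such that
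\begin{enumerate}[label=(\alph*)]
\item\label{a} every boarding edge $e$ of $p$ satisfies $f_{e^+}\le\nu_{e^+}$, and
\item\label{b} every $q\in\cP_i$ with $\pi_{i,q}<\pi_{i,p}$ has a boarding edge $e$ with $e^+\notin p$ and $f_{e^+}\ge\nu_{e^+}$.
\end{enumerate}
This set is closed, as it is obtained from $\FQ$ and weak linear inequalities by finitely many unions and intersections.

\emph{The sets of each commodity cover $\FQ$.}
Fix $f\in\FQ$ and $i\in I$, and call a boarding edge $e$ \emph{barred} if $e^+$ is overloaded.
Let $p$ be cheapest among the strategies of $i$ without barred edges; the outside option is one such strategy.
Then \ref{a} holds.
Let $R$ be the set of nodes that can be reached from a start node of $i$ without using barred edges.
All nodes of $p$ lie in $R$.

Let $q\in\cP_i$ be cheaper than $p$.
By the choice of $p$, it is not the outside option, so it is a path that starts in $R$.
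Its last node is not in $R$: otherwise, some path in $\cP_i^\circ$ without barred edges would end there, and by~\eqref{eq:end} that path would be cheaper than $p$.
Hence $q$ has an edge $e=vw$ with $v\in R$ and $w\notin R$.
This edge is barred by the definition of $R$.
Moreover, $e^+$ starts at $w\notin R$, so $e^+\notin p$.
This proves \ref{b}, and thus $f\in C_{i,p}$.

Lemma~\ref{lem:cover} now yields a flow $f\in\FQ$ that satisfies \ref{a} and \ref{b} whenever $f_{i,p}>0$.

\emph{This flow is a user equilibrium.}
Suppose that some vehicle has an overloaded driving edge, and let $e^+$ be its first one, with boarding edge $e$.
By \ref{a}, no path with positive flow contains~$e$.
So all flow on $e^+$ comes from the vehicle's previous driving edge, which has the same capacity and is not overloaded; if there is no previous edge, then $f_{e^+}=0$.
Either case is a contradiction, so $f$ is feasible.
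Finally, let $f_{i,p}>0$ and $\pi_{i,q}<\pi_{i,p}$.
For the boarding edge $e$ of $q$ given by \ref{b}, moving any $\varepsilon>0$ from $p$ to $q$ raises the load of $e^+$ to $f_{e^+}+\varepsilon>\nu_{e^+}$.
Hence $q$ is not an available alternative to $p$.
\end{proof}

\begin{remark}
The proof uses the costs and the departure times only through~\eqref{eq:end}.
It therefore applies unchanged if some commodities have $\beta_i=0$ and an arbitrary interval $\Theta_i$, which is the other description of fixed departure times in \cite[Section~3.3]{HJMS}.
\end{remark}

\section{Conclusion}

Both existence theorems of~\cite{HJMS} follow from one covering lemma by choosing a cheapest strategy against a fixed flow.
For transit networks, this choice can be made in the original graph, so the theory of discontinuous costs is not needed.

\paragraph*{Open Problems.}
Like the original proof, ours rests on Brouwer's theorem and gives no efficient algorithm.
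It does not address the question, raised in~\cite{HJMS}, of how hard it is to compute a user equilibrium for several commodities with fixed departure times.

\appendix
\section{List of Symbols}

\begin{tabular}{ll}
\toprule
Symbol & Description\\
\midrule
$G=(V,E)$, $\theta(v)$ & time-expanded graph, time of node $v$\\
$e^+$, $\nu_{e^+}$ & driving edge after the boarding edge $e$, its capacity\\
$I$, $Q_i$, $\Theta_i$ & commodities, their demands and departure times\\
$\cP_i^\circ$, $\pout_i$, $\cP_i$ & paths, outside option, and strategies of commodity $i$\\
$\pi_{i,p}$ & cost of strategy $p$ for commodity $i$\\
$\FQ$, $f_e$ & demand-feasible flows, load of edge $e$\\
$f_{i,p\to q}(\varepsilon)$ & flow after moving $\varepsilon$ units of commodity $i$ from $p$ to $q$\\
$c_{i,e}$, $\bar c_{i,e}$ & edge cost and its upper hull (Section~\ref{sec:general} only)\\
$C_{i,p}$ & closed set of flows assigned to strategy $p$ of commodity $i$\\
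\bottomrule
\end{tabular}

\end{document}
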